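\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}

\title{A short proof of the Rudelson--Vershynin\\ entropy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Rudelson and Vershynin
that the uniform entropy $D(F,t)$ and the combinatorial dimension $v(F,t)$ of a
class of functions have equivalent square root integrals. The proof consists of
a weighted count of shattered sequences and a truncation argument. It needs no
random selection of coordinates, Lorentz spaces or volume estimates. It also
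gives a stronger result, $D(F,t)\le C\int_{ct}^\infty v(F,u)\,du/u$, which is
sharp up to the constants and contains both the pointwise equivalence of
Rudelson and Vershynin and the entropy bound of Mendelson and Vershynin.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper gives a short proof of the central theorem of Rudelson and Vershynin
\cite{RV}, which compares a metric and a combinatorial measure of the size of a
class of functions.

Let $F$ be a nonempty class of real functions on a set $\Omega$, and let $t>0$.
We say that $F$ \emph{$t$-shatters} a finite set $\sigma\subseteq\Omega$ if
there is a level $h:\sigma\to\R$ with the following property: for each
$\tau\subseteq\sigma$, some $f\in F$ satisfies $f\ge h+t$ on $\tau$ and
$f\le h$ on $\sigma\setminus\tau$. The supremum of the sizes of such sets
$\sigma$ is the \emph{combinatorial} (or fat-shattering) \emph{dimension}
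$v(F,t)$. It is nonincreasing in $t$. The \emph{uniform} (or
Koltchinskii--Pollard) \emph{entropy} is
\[
D(F,t)=\sup_{\mu,A}\ \log|A|,
\]
where $\mu$ runs over the finitely supported probability measures on $\Omega$,
and $A$ over the finite subsets of $F$ that are $t$-separated in $L_2(\mu)$,
meaning that distinct members are at distance at least $t$. Logarithms are
natural unless a base is shown, and $C,c$ denote positive absolute constants.

The entropy is what chaining arguments require, while the dimension is usually
easier to compute. For $\{0,1\}$-valued classes, Dudley \cite{Du78} bounded the
first by the second. The real-valued case was studied by Talagrand
\cite{T92,T03} and by Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH}.
Mendelson and Vershynin \cite{MV} then proved that every class bounded by $1$
satisfies
\begin{equation}\label{MV}
D(F,t)\le C\,v(F,ct)\log(2/t),\qquad 0<t<1.
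\end{equation}
The logarithm is needed at an individual scale. Rudelson and Vershynin
discovered that it disappears after integration, and so does the boundedness
assumption. The following is \cite[Theorems 1.2 and 6.1]{RV}.

\begin{theorem}[Rudelson--Vershynin]\label{integral}
For every class $F$,
\[
c\int_0^\infty\sqrt{v(F,t)}\,dt\ \le\ \int_0^\infty\sqrt{D(F,t)}\,dt
\ \le\ C\int_0^\infty\sqrt{v(F,t)}\,dt .
\]
More generally,
$\int_b^\infty\sqrt{D(F,t)}\,dt\le C\int_{cb}^\infty\sqrt{v(F,t)}\,dt$
for every $b\ge0$.
\end{theorem}

Under the usual measurability conventions, a uniformly bounded class with
$\int_0^\infty\sqrt{D(F,t)}\,dt<\infty$ is uniform Donsker
\cite[Chapter 10]{Du99}. Theorem \ref{integral} therefore gives the
combinatorial criterion for the uniform central limit theorem in
\cite[Theorem 1.1]{RV}. Its companion \cite[Theorem 1.3]{RV} compares the two
quantities at each scale, provided that the dimension decays regularly.

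\begin{theorem}[Rudelson--Vershynin]\label{pointwise}
Suppose that $a>1$ and $v(F,at)\le\frac12v(F,t)$ for all $t>0$. Then
\[
c\,v(F,2t)\le D(F,t)\le C\log a\cdot v(F,ct)\qquad\text{for all } t>0.
\]
\end{theorem}

We deduce both theorems, in a few lines each, from a single inequality.

\begin{theorem}\label{main}
For every class $F$ and every $t>0$,
\[
D(F,t)\le 60\int_{2^{-14}t}^\infty v(F,u)\,\frac{du}{u}.
\]
\end{theorem}

The corresponding step in \cite[Lemma 6.2]{RV} is the bound
\[
D(F,t)\le C\log a\,\sum_{j\ge0}4^j\,v(F,ca^jt),\qquad a>2.
\]
Theorem \ref{main} removes the factors $4^j$. It also contains \eqref{MV},
because a class bounded by $1$ has $v(F,u)=0$ for $u>2$. Proposition
\ref{boxes} shows that, whatever the dependence of the dimension on the scale,
only the constants can be improved.

Recent work has sharpened the single-scale estimates for bounded classes in
other directions. Aiyer, Mansour, Moran, Shao and Waknine \cite{AMMSW} study
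$L_\infty$ covers at the optimal radius, and Alon, Hanneke, Moran and Waknine
\cite{AHMW} obtain $L_2$ covers at that radius whose size does not depend on
the domain. We have not found Theorem \ref{main}, or a proof of Theorem
\ref{integral} other than the original one, in the literature.

Section \ref{s:method} describes the argument and the origin of its ideas.
Sections \ref{s:cube} and \ref{s:truncation} contain the whole proof of
Theorem \ref{main}, and they quote no outside result. Section \ref{s:entropy}
derives Theorems \ref{integral} and \ref{pointwise}. The results of \cite{RV}
on $L_\infty$ entropy and on the geometry of convex bodies are not treated
here.

\section{The Method}\label{s:method}

The proof in \cite{RV} has four stages. A separating tree and a count of
integer cells in coordinate convex hulls give a covering theorem for a doubly
exponential Lorentz norm. A random selection of coordinates and a volume
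estimate make this bound independent of the domain. The result is converted
into an $L_p$ entropy bound for classes bounded in $L_q$, with control of the
constants. Finally, that bound is iterated along $p=2,4,8,\dots$. Our proof has
two steps.

The first step treats bounded classes. A classical way to bound the size of a
class is to count the sets that it shatters, as in Pajor's proof of the
Sauer--Shelah lemma \cite{Pa} and its real-valued versions \cite{ABCH,MV,RV}.
This count grows with the domain, which is why the domain is usually reduced by
random selection. We instead give each point a weight proportional to its
measure, and let $Z(A)$ be the total weight of the sequences shattered by $A$.
The upper bound on $Z(A)$ is then immediate and does not involve the domain.
The count is no longer superadditive when $A$ is split at a point, but the
failure is small on average over the point. This suffices to prove
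$Z(A)\ge\sqrt{|A|}$ for a separated class.

The second step removes the boundedness. We compare two functions by the
measure of the set where they are far apart, rather than by a norm. This
quantity hardly changes when the functions are altered on a small set, so a
truncation reduces each scale to the first step. We pass from scale $u^2$ to
scale $u$ at a cost of $Cv(F,u)\log u$, and these costs add up to the integral
in Theorem \ref{main}.

Several ingredients are borrowed. The comparison with $\sqrt{|A|}$ comes from
\cite{MV}, and Lemma \ref{tails} is a version of the Separation Lemma of
\cite{RV} with an error term. Working from coarse scales to fine ones is also
the plan of \cite{RV}. The product measure of the shattered tuples was used in
active learning by Hanneke \cite{H}, and in sequential prediction by Goel,
Hanneke, Moran and Shetty \cite{GHMS}; the inclusion--exclusion step in Lemma
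\ref{splitting} belongs to that line of work. A differently weighted count of
shattered sets appears in \cite{AHHM}. Our contribution is to use such a count
in place of random selection, and truncation in place of the $L_p$--$L_q$
estimates.

\section{Packing in a cube}\label{s:cube}

In this section and the next, $\Omega$ is a finite set with a probability
measure $\mu$.

\begin{theorem}\label{cube}
Let $K$ and $\ell$ be positive integers, and let $A$ be a nonempty finite class
of functions from $\Omega$ to $[-K,K]$. Suppose that
\begin{equation}\label{apart}
\mu\{|f-g|>2\ell+1\}>20\cdot2^{-\ell}\qquad\text{for all distinct } f,g\in A.
\end{equation}
Then $|A|\le(1+2^{\ell+1}K)^{2v(A,1)}$.
\end{theorem}

\paragraph{The weighted count}
A \emph{gap} is a pair $\gamma=(x,i)$, where $x\in\Omega$ and $i$ is an integer
with $-K\le i<K$. Its weight is $w(\gamma)=2^\ell\mu\{x\}$, so all the gaps
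together weigh $W=2^{\ell+1}K$. For $B\subseteq A$ put
\[
B_\gamma^-=\{f\in B: f(x)\le i\},\qquad B_\gamma^+=\{f\in B: f(x)\ge i+1\}.
\]
We say that $B$ \emph{shatters} a sequence of gaps
$S=(\gamma_1,\dots,\gamma_k)$ if
$B^\pm_{\gamma_1}\cap\dots\cap B^\pm_{\gamma_k}$ is nonempty for all $2^k$
choices of signs. The empty sequence is shattered exactly when $B$ is nonempty.
Define
\[
Z(B)=\sum_{S\text{ shattered by }B}w(S),\qquad
w(S)=w(\gamma_1)\cdots w(\gamma_k),
\]
where the empty product is $1$. Thus $Z(B)\ge1$ for nonempty $B$, with equality
for singletons.

A shattered sequence cannot contain two gaps $(x,i)$ and $(x,j)$ at the same
point: if $i\le j$, no function has both $f(x)\le i$ and $f(x)\ge j+1$. So its
points are distinct and form a $1$-shattered set. Consequently
\begin{equation}\label{Zupper}
Z(A)\le\sum_{k=0}^{v(A,1)}W^k\le(1+W)^{v(A,1)}.
\end{equation}

\begin{lemma}\label{splitting}
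For every $B\subseteq A$,
\[
\sum_\gamma w(\gamma)\,\big(Z(B_\gamma^-)+Z(B_\gamma^+)-Z(B)\big)_+\le Z(B).
\]
\end{lemma}

\begin{proof}
A sequence shattered by $B_\gamma^-$ or by $B_\gamma^+$ is shattered by $B$.
Hence $Z(B_\gamma^-)+Z(B_\gamma^+)-Z(B)$ is at most the total weight of the
sequences $S$ shattered by both. These are precisely the $S$ for which $B$
shatters $(\gamma,S)$. Multiplying their weight by $w(\gamma)$ and summing over
$\gamma$, we obtain the total weight of the nonempty sequences shattered by
$B$.
\end{proof}

\paragraph{Concentration at one point}
The next lemma says that a random variable which no gap splits well stays near
its median.

\begin{lemma}\label{tails}
Let $X,X'$ be independent copies of a real random variable, and let
$\delta\ge0$. Suppose that
\[
\sqrt{\P\{X\le i\}}+\sqrt{\P\{X\ge i+1\}}\le1+\delta\qquad\text{for all } i\in\Z.
\]
Then $\P\{|X-X'|>2\ell+1\}\le2\cdot2^{-\ell}+8\delta$.
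\end{lemma}

\begin{proof}
After a shift by an integer, $X$ has a median in $[0,1]$. For $i\ge1$ the
numbers $p_i=\P\{X>i\}$ then lie in $[0,\frac12]$. On this interval
$\sqrt{1-p}\ge1-p/\sqrt2$ and $\sqrt p\ge\sqrt2\,p$, so
\[
1-p_i/\sqrt2+\sqrt2\,p_{i+1}\le\sqrt{1-p_i}+\sqrt{p_{i+1}}\le1+\delta .
\]
Thus $p_{i+1}\le p_i/2+\delta$, and by induction
$p_{\ell+1}\le2^{-\ell-1}+2\delta$. The variable $1-X$ satisfies the same
assumptions, so $\P\{X<-\ell\}$ obeys the same bound. If $|X-X'|>2\ell+1$, then
$X$ or $X'$ lies outside $[-\ell,\ell+1]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cube}]
Choose a nonempty $B\subseteq A$ that minimizes $Z(B)/\sqrt{|B|}$. It suffices
to show that $B$ is a singleton. Indeed, the minimum is then $1$, so
$|A|\le Z(A)^2$, and \eqref{Zupper} applies.

Let $f,g$ be independent uniformly distributed members of $B$, and set
\[
\delta(x)=\sum_{i\in\Z}
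\Big(\sqrt{\P\{f(x)\le i\}}+\sqrt{\P\{f(x)\ge i+1\}}-1\Big)_+ .
\]
Only the terms with $-K\le i<K$ can be nonzero. By minimality,
$Z(B_\gamma^\pm)\ge\sqrt{|B_\gamma^\pm|/|B|}\;Z(B)$ for every gap $\gamma$;
this is trivial when $B_\gamma^\pm$ is empty. Substituting into Lemma
\ref{splitting} and dividing by $Z(B)$ gives
$2^\ell\int\delta\,d\mu\le1$. Now apply Lemma \ref{tails} to $X=f(x)$ with
$\delta=\delta(x)$, and integrate in $x$:
\[
\E\,\mu\{|f-g|>2\ell+1\}\le2\cdot2^{-\ell}+8\int\delta\,d\mu\le10\cdot2^{-\ell}.
\]
If $|B|\ge2$, then $f\ne g$ with probability at least $\frac12$, and
\eqref{apart} makes the left side larger than $10\cdot2^{-\ell}$. Hence
$|B|=1$.
\end{proof}

\section{Packing by truncation}\label{s:truncation}

Here we prove Theorem \ref{main}. Call two functions $f,g$ on $\Omega$
\emph{$u$-close} if
\[
\mu\{|f-g|>u^2\}\le u^{-9}.
\]

\paragraph{One change of scale}

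\begin{lemma}\label{refine}
Let $u\ge256$ be a power of $2$, and let $A$ be a nonempty finite class whose
members are all $u^2$-close to a function $h$. Then there are a function $h'$
and a subclass $A'\subseteq A$ whose members are all $u$-close to $h'$, such
that
\[
|A|\le u^{30\,v(A,u)}\,|A'|.
\]
\end{lemma}

\begin{proof}
Let $N$ be a maximal subset of $A$ in which no two distinct members are
$u$-close. Every member of $A$ is $u$-close to some $h'\in N$, so by the
pigeonhole principle it is enough to prove that $|N|\le u^{30v(A,u)}$.

Put $K=u^3$ and $\ell=11\log_2u$, and note that $2\ell+1\le u$. For $f\in N$
let
\[
\tilde f=\max\big(-K,\ \min(K,\ (f-h)/u)\big).
\]
Since $f$ is $u^2$-close to $h$, we have $\tilde f=(f-h)/u$ outside a set of
measure at most $u^{-18}$. So for distinct $f,g\in N$,
\[
\mu\{|\tilde f-\tilde g|>2\ell+1\}\ge\mu\{|f-g|>u^2\}-2u^{-18}
>u^{-9}-2u^{-18}>20\cdot2^{-\ell}.
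\]
Thus the class $\tilde N=\{\tilde f:f\in N\}$ has $|N|$ members and satisfies
\eqref{apart}.

Suppose that $\tilde N$ $1$-shatters a set $\sigma$ with level $b$. Then
$-K\le b\le K-1$ on $\sigma$. Hence, at each point of $\sigma$, the inequality
$\tilde f\le b$ implies $f\le h+ub$, and $\tilde f\ge b+1$ implies
$f\ge h+ub+u$. So $A$ $u$-shatters $\sigma$, which proves
$v(\tilde N,1)\le v(A,u)$. Theorem \ref{cube} now gives
$|N|\le(1+2u^{14})^{2v(A,u)}\le u^{30v(A,u)}$.
\end{proof}

\paragraph{All scales}

\begin{proof}[Proof of Theorem \ref{main}]
Multiplying $F$ by a constant, we may assume that $t=2^{18}$. Fix a finitely
supported probability measure $\mu$ and a nonempty finite class $A\subseteq F$
that is $t$-separated in $L_2(\mu)$. Restricting the functions to the support
of $\mu$ does not increase the dimension, so we may assume that $\Omega$ is
finite.

Let $u_0=256$ and $u_{k+1}=u_k^2$. Choose $m$ so that $|f|\le u_m^2$ for all
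$f\in A$, and set $A_m=A$ and $h_m=0$. Applying Lemma \ref{refine} with
$u=u_{m-1},\dots,u_0$ in turn, we obtain nonempty classes
$A_m\supseteq\dots\supseteq A_0$ and functions $h_k$ such that every member of
$A_k$ is $u_k$-close to $h_k$, and
\begin{equation}\label{cost}
\log|A|\le\log|A_0|+30\sum_{k=0}^{m-1}v(F,u_k)\log u_k .
\end{equation}

Let $f,g\in A_0$. Both are $u_k$-close to $h_k$, so
$\mu\{|f-g|>2u_k^2\}\le2u_k^{-9}$ for each $k\le m$. Also $|f-g|\le2u_m^2$
everywhere. Splitting the range of $|f-g|$ at the values $2u_k^2$, we get
\[
\int|f-g|^2\,d\mu\le4u_0^4+\sum_{k=0}^{m-1}4u_{k+1}^4\cdot2u_k^{-9}
=2^{34}+8\sum_{k=0}^{m-1}\frac1{u_k}<t^2 .
\]
As $A$ is $t$-separated, $f=g$. Hence $|A_0|=1$.

Finally, since the dimension is nonincreasing,
\[
v(F,u_k)\log u_k\le2\int_{\sqrt{u_k}}^{u_k}v(F,u)\,\frac{du}{u}.
\]
The intervals $[\sqrt{u_k},u_k)$ partition $[16,\infty)$, and $16=2^{-14}t$.
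So the theorem follows from \eqref{cost}.
\end{proof}

\section{The uniform entropy and its integral}\label{s:entropy}

We now derive Theorems \ref{integral} and \ref{pointwise}. Their lower bounds
both follow from the standard inequality
\begin{equation}\label{lower}
D(F,t)\ge\tfrac18\,v(F,2t).
\end{equation}
For completeness, here is its proof. Let $\sigma$ be a $2t$-shattered set with
$n\ge1$ points, and let $\mu$ be uniform on $\sigma$. Take a maximal family of
subsets of $\sigma$ whose pairwise symmetric differences have at least $n/4$
points. By Hoeffding's inequality, a Hamming ball of radius $n/4$ contains at
most $e^{-n/8}2^n$ subsets, so the family has at least $e^{n/8}$ members. Any
two of the corresponding functions in $F$ differ by at least $2t$ on a set of
measure at least $\frac14$. They are therefore $t$-separated in $L_2(\mu)$.

For the upper bounds, write $c_0=2^{-14}$ and split the integral in Theorem
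\ref{main} at the points $c_0a^jt$. For every $a>1$ this gives
\begin{equation}\label{sum}
D(F,t)\le60\log a\,\sum_{j=0}^\infty v(F,c_0a^jt).
\end{equation}

\paragraph{Equivalence of the integrals}

\begin{proof}[Proof of Theorem \ref{integral}]
Take $a=2$ in \eqref{sum}. By the subadditivity of the square root and a change
of variable,
\begin{align*}
\int_b^\infty\sqrt{D(F,t)}\,dt
&\le7\sum_{j=0}^\infty\int_b^\infty\sqrt{v(F,c_02^jt)}\,dt\\
&\le7\sum_{j=0}^\infty\frac1{c_02^j}\int_{c_0b}^\infty\sqrt{v(F,u)}\,du
=\frac{14}{c_0}\int_{c_0b}^\infty\sqrt{v(F,u)}\,du .
\end{align*}
The reverse inequality for $b=0$ follows by integrating the square root of
\eqref{lower}.
\end{proof}

\paragraph{Equivalence at each scale}

\begin{proof}[Proof of Theorem \ref{pointwise}]
The assumption gives $v(F,c_0a^jt)\le2^{-j}v(F,c_0t)$. By \eqref{sum},
$D(F,t)\le120\log a\cdot v(F,c_0t)$. The lower bound is \eqref{lower}.
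\end{proof}

\noindent\textbf{Remark.} The same computation applies to any majorant $V$ of
the dimension. If $v(F,s)\le V(s)$ and $V(as)\le\frac12V(s)$ for all $s\ge t$,
then $D(F,t/c_0)\le120\log a\cdot V(t)$. This is the more general form of
Theorem \ref{pointwise} given in \cite[Corollary 6.4]{RV}.

\paragraph{Sharpness of the main inequality}
Boxes show that Theorem \ref{main} can be reversed, up to the constants, for
any prescribed profile of the dimension.

\begin{proposition}\label{boxes}
Let $t_1\ge\dots\ge t_n>0$, and regard $F=\prod_{i=1}^n[0,t_i]$ as a class of
functions on $\{1,\dots,n\}$. Then $v(F,u)=|\{i:t_i\ge u\}|$, and for all $t>0$
\[
D(F,t)\ge\int_{5t}^\infty v(F,u)\,\frac{du}{u}.
\]
\end{proposition}

\begin{proof}
The formula for the dimension is clear. Let $k$ be the number of indices with
$t_i>5t$. The integral equals $\sum_{i\le k}\log(t_i/5t)$, so we may assume
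that $k\ge1$. Let $\mu$ be uniform on $\{1,\dots,k\}$. A ball of radius $t$ in
$L_2(\mu)$ has volume at most $(2\pi e)^{k/2}t^k\le(5t)^k$ in $\R^k$. The balls
of radius $t$ around a maximal $t$-separated subset of $\prod_{i\le k}[0,t_i]$
cover this box. That subset therefore has at least $\prod_{i\le k}(t_i/5t)$
members.
\end{proof}

\end{document}
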